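# Sharp approximate convexity and the optimal edge-isoperimetric function for normal Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev found the largest $(1,1)$-convex function $F$ on $[0,1]$ that is non-positive at the endpoints, and deduced an edge-isoperimetric inequality for abelian Cayley graphs. We strengthen both results. We find the extremal function for every concave error term, with a closed formula for $(1,p)$-convexity when $0<p\le1$. We extend the isoperimetric inequality to conjugation-invariant generating sets of arbitrary finite groups, and replace $F$ by the best possible function $\Phi_m$. We determine exactly where $\Phi_m=F$, and compute $\Phi_m$ on a Cantor set for $m\ge104$. This also solves the edge-isoperimetric problem in $\mathbb Z_m^n$ for exponentially many cardinalities.

## 1. Introduction

Let $\|x\|$ be the distance from $x$ to the nearest integer, and put
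$$F(x)=\min_{k\ge1}k\|x\|^{1-1/k}\qquad(x\in\mathbb R),$$
where the term $k=1$ is the constant $1$. With $\beta_0=1/2$ and $\beta_k=(1+1/k)^{-k(k+1)}$, we have $F(x)=kx^{1-1/k}$ on $[\beta_k,\beta_{k-1}]$. The function $F$ is concave on $[0,1]$ and equals $1$ on $[1/4,3/4]$. Hence
$$F(x)\ge T(x):=\min(1,4\|x\|).$$

A function $f:[0,1]\to\mathbb R$ is *$\omega$-convex* if
$$f(\lambda u+(1-\lambda)v)\le\lambda f(u)+(1-\lambda)f(v)+\omega(|u-v|)\qquad(u,v,\lambda\in[0,1]).$$
Let $F_\omega$ be the supremum of all $\omega$-convex $f$ with $f(0),f(1)\le0$. It is itself $\omega$-convex. For $\omega(t)=t^p$ we write $F^{(p)}$.

For subsets $A,S$ of a finite group $G$, put
$$\partial_S(A)=|\{(a,s)\in A\times S:as\notin A\}|,\qquad b(A)=\frac{\partial_S(A)}{|G|},\qquad\mu(A)=\frac{|A|}{|G|}.$$
A *torus* is a finite product of finite cyclic groups with its standard generators. We identify $\mathbb Z_l$ with $\{0,\dots,l-1\}$.

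### Previous results

Lev [L1] proved that $F^{(1)}=F$. He deduced that
$$\partial_S(A)\ge\frac{|G|}m\,F(\mu(A))\tag{1}$$
whenever $G$ is abelian and $S$ is a generating set whose elements have order at most $m$. For $\mathbb Z_m^n$ this is due to Bollobás and Leader [BL]. Lev showed that (1) fails for $S_3$ generated by two transpositions. He asked how sharp (1) is, whether $F$ can be replaced by a larger function, and whether $F^{(p)}$ can be found explicitly. The analogue of the last question for midconvexity ($\lambda=1/2$ only) was settled by Tabor–Tabor and Makó–Páles; see [AK, §8.3.2].

For a tuple $x_1,\dots,x_m$, write $\langle\cdot\rangle$ for the average over $i$, $x=\langle x_i\rangle$ for the mean, and $R=\max x_i-\min x_i$ for the range. Let $\mathcal F_m$ consist of the functions on $[0,1]$ that satisfy $f(0),f(1)\le0$ and, for all tuples,
$$f(x)\le\langle f(x_i)\rangle+R.\tag{2}$$
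Lev [L2, Theorems 5–7] showed that $\mathcal F_m$ has a largest member $F_m$, that $F_m$ is continuous, and that (1) holds with $F_m$ for abelian groups of exponent dividing $m$. He determined $F_m$ for $m\le4$.

The exact isoperimetric problem in $\mathbb Z_m^n$ is solved for $m\le4$ (Harper and Lindsey; see [L2]), for $m=5$ (Carlson [C]), and for $n=2$ (Ahlswede–Bezrukov [AB], in the equivalent grid form). Diskin and Samotij [DS] give a bound for product graphs that is sharp for certain product sets.

### New results

**Theorem A.** Let $\omega:[0,1]\to[0,\infty)$ be continuous, concave and non-decreasing, with $\omega(0)=0$. For $0<x<1$,
$$F_\omega(x)=\inf\Big\{\|x\|\sum_{i=1}^k\frac{\omega(t_{i-1})}{t_i}:\ k\ge1,\ t_i\in(0,1],\ t_0=1,\ t_k=\|x\|\Big\}.$$
In particular, for $0<p\le1$,
$$F^{(p)}(x)=\min_{k\ge1}\ P_k\,p^{-Q_k/P_k}\,\|x\|^{1-1/P_k},\qquad P_k=\sum_{j=0}^{k-1}p^j,\quad Q_k=\sum_{j=0}^{k-1}jp^j.\tag{3}$$

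The case $p=1$ is [L1, Theorem 1].

For $m\ge2$ and $x\in[0,1]$, define
$$\Phi_m(x)=\inf\Big\{\liminf_{j\to\infty}m\,b(B_j):\ B_j\subseteq\mathbb Z_m^{n_j},\ \mu(B_j)\to x\Big\}.$$

**Theorem B.** Let $G$ be any finite group. Let $S$ be a generating set that is closed under conjugation and whose elements have order at most $m$. Then, for every $A\subseteq G$,
$$\partial_S(A)\ge\frac{|G|}m\,\Phi_m(\mu(A)).$$

The conjugation hypothesis is automatic in abelian groups. By definition, any continuous function for which this inequality holds on all tori $\mathbb Z_m^n$ is at most $\Phi_m$. So the bound is best possible at every density.

For example, [L2] gives $\Phi_2=2\tau$, where $\tau$ is the Takagi function. Thus $\partial_S(A)\ge|G|\tau(\mu(A))$ for every conjugation-invariant generating set of involutions. In $S_3$ with all three transpositions, equality holds for a single vertex and for an edge.

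Let $E_m$ consist of $0$, $1$, and all $x\in(0,1)$ for which there are integers $a,k\ge1$ with
$$\|x\|=(a/m)^k\quad\text{and}\quad F(x)=k\|x\|^{1-1/k}.$$
This countable set has no accumulation point in $(0,1)$.

**Theorem C.** The function $\Phi_m$ is continuous, and
$$F\le F_m\le\Phi_m\le\frac m{m-1}F.$$
Moreover, $\Phi_m(x)=F(x)$ if and only if $x\in E_m$.

So, even for abelian groups, Theorem B strictly improves (1) at every density outside $E_m$.

**Theorem D.** Let $m\ge104$ and $D=\{j\in\mathbb Z:m/4+14\le j\le3m/4-15\}$. Suppose that $x=\sum_{i=1}^rj_im^{-i}+m^{-r}y$, with all $j_i\in D$ and $y\in[0,1]$. Then
$$\sum_{i=0}^{r-1}m^{-i}+m^{-r}F(y)\ \le\ F_m(x)\ \le\ \Phi_m(x)\ \le\ \sum_{i=0}^{r-1}m^{-i}+m^{-r}\Phi_m(y).$$
Consequently:

1. All four quantities are equal when $y\in E_m$.
2. If all digits of an infinite base-$m$ expansion of $x$ lie in $D$, then $F_m(x)=\Phi_m(x)=m/(m-1)$. The upper bound in Theorem C is therefore attained on a Cantor set.
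3. If $N$ has $n$ base-$m$ digits, all in $D$, then the least value of $\partial_S(A)$ over $N$-element sets $A\subseteq\mathbb Z_m^n$ is exactly $(m^n-1)/(m-1)$.

In case 3, inequality (1) gives only $m^{n-1}$.

For abelian groups we can also take account of each generator separately.

**Theorem E.** Let $S=\{s_1,\dots,s_n\}$ generate a finite abelian group $G$. Let $G_i$ be the subgroup generated by $s_1,\dots,s_i$, and put $l_i=[G_i:G_{i-1}]$. For $\varnothing\ne A\subsetneq G$,
$$\partial_S(A)\ge|G|\min_{\varnothing\ne J\subseteq\{1,\dots,n\}}|J|\Big(\prod_{i\in J}l_i\Big)^{-1/|J|}\|\mu(A)\|^{1-1/|J|}.$$

Since $l_i$ divides the order of $s_i$, this also contains (1). For cuboids in tori the bound appears in [OS].

Two problems remain open here. I do not obtain a closed formula for $\Phi_m$ at every point for general $m$. For $1<p<2$, I obtain only the partial information about $F^{(p)}$ in Proposition 2.

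## 2. Approximate convexity

Call a function on $[0,1]$ *symmetric* if it is invariant under $x\mapsto1-x$. The level-set argument in the next lemma adapts [L1, Lemma 2].

**Lemma 1.** Let $\omega$ be as in Theorem A. Let $g$ be continuous, concave and symmetric, with $g(0)=0$ and $g(x)\ge4x(1-x)g(1/2)$. Let $h$ be symmetric, with $h\le g$, $h\le\omega(1)$, and
$$h(x)\le x\,g(v)/v+\omega(v)\qquad(0\le x\le1,\ 0<v\le1/2).$$
If $0\le u<v\le1$ and $\ell$ is the affine function agreeing with $g$ at $u$ and $v$, then
$$h\le\ell+\omega(v-u)\quad\text{on }[0,1].$$

*Proof.* Fix $x$, and suppose first that $u=0$. The case $v\le1/2$ is a hypothesis. For $1/2\le v\le1$,
$$\ell(x)+\omega(v)\ge4x(1-v)g(1/2)+\omega(v).\tag{4}$$
The right side is concave in $v$, and is at least $h(x)$ at both $v=1/2$ and $v=1$. This settles the case $u=0$. The case $v=1$ follows by symmetry.

In general, write $\ell(t)=\sigma t+c_*$, and put
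$$\gamma(t)=g(t)-\sigma t,\qquad c_0=\max(\gamma(0),\gamma(1)),\qquad c_1=\max\gamma.$$
Concavity gives $c_0\le c_*\le c_1$. If $c_*=c_1$, then $\ell\ge g\ge h$. Otherwise $\{\gamma\ge c_*\}=[u,v]$.

The length $W(c)$ of the interval $\{\gamma\ge c\}$ is concave on $[c_0,c_1]$. Hence so is
$$\Lambda(c)=\sigma x+c+\omega(W(c)).$$
We have $\Lambda(c_1)\ge g(x)\ge h(x)$. The interval $\{\gamma\ge c_0\}$ is non-degenerate, has $0$ or $1$ as an endpoint, and has $\gamma=c_0$ at both ends. So $\Lambda(c_0)\ge h(x)$ by the first paragraph. Therefore $\ell(x)+\omega(v-u)=\Lambda(c_*)\ge h(x)$. ∎

Since $g\ge\ell$ on $[u,v]$, the lemma gives, for a tuple of any length in $[0,1]$,
$$h(x)\le\langle g(x_i)\rangle+\omega(R).\tag{5}$$

### Proof of Theorem A

Let $\mathcal L$ be the smallest family of affine functions that contains the constant $\omega(1)$ and is closed under the operations
$$\ell\mapsto\ell^v,\qquad\ell^v(x)=\omega(v)+x\,\ell(v)/v\qquad(0<v\le1).$$
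Its members are the functions $\omega(t_{k-1})+x\sum_{i=1}^{k-1}\omega(t_{i-1})/t_i$ with $t_0=1$. Put $H=\inf\mathcal L$. We must show that $F_\omega(x)=H(\|x\|)$.

*Upper bound.* Let $f$ be $\omega$-convex with $f(0),f(1)\le0$. Then $f\le\omega(1)$. Suppose that $f\le\ell$ for some $\ell\in\mathcal L$. For $x\le v$, applying $\omega$-convexity on $[0,v]$ gives $f(x)\le\ell^v(x)$. For $x>v$ we have $\ell^v(x)\ge\ell(x)$, because $\ell(0)\ge0$. By induction $f\le H$, and by reflection $f(x)\le H(\|x\|)$.

*Lower bound.* The function $H$ is non-negative, concave and non-decreasing, and
$$H\le\omega(1),\qquad H(x)\le xH(v)/v+\omega(v)\quad(0\le x\le1,\ 0<v\le1).$$
These inequalities also give $H(0)=H(0+)=0$. So $g(x)=H(\|x\|)$ is continuous, concave and symmetric.

Since $\omega(t)\ge\omega(1)t\ge\omega(1)t^2$, the function $4\omega(1)x(1-x)$ is $\omega$-convex. The upper bound then gives
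$$g(x)\ge4\omega(1)x(1-x)\ge4x(1-x)g(1/2).$$
Lemma 1 with $h=g$ shows that $g$ is $\omega$-convex. Hence $F_\omega=g$.

*The power case.* Let $\omega(t)=t^p$, $t_0=1$ and $t_k=x\le1/2$. For $0\le j<k$, put $a_j=t_{k-j-1}^p/t_{k-j}$. Then $\prod_ja_j^{p^j}=1/x$. The AM–GM inequality with weights $p^j/P_k$ gives
$$x\sum_ja_j\ge xP_k\prod_j(a_j/p^j)^{p^j/P_k}=P_k\,p^{-Q_k/P_k}x^{1-1/P_k}=:\Gamma_k(x).$$
Equality holds for suitable positive $t_i$: take $a_j=p^j(p^{Q_k}x)^{-1/P_k}$ and solve recursively from $t_0=1$. If some of these $t_i$ exceed $1$, replace the last such term by $1$ and delete all earlier terms. This gives an admissible sequence with a smaller sum. Thus $H(x)=\inf_k\Gamma_k(x)$.

If $p\le1$, every admissible sequence has $\prod_ja_j\ge1$, and so $x\sum_ja_j\ge kx$. Only $k\le1/x$ can matter, so the infimum is attained. This proves (3). ∎

**Proposition 2.** Let $1<p<2$, $\rho=p^{-1/(p-1)}$ and $q(x)=(x-x^p)/(\rho-\rho^p)$. Then $F^{(p)}\ge q$, with equality at every $x=\rho^k$, $k\ge0$. Formula (3) fails for these $p$, even with an infimum in place of the minimum.

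*Proof.* The derivative of $x^p$ is concave. Hence, for fixed $d$ and $\lambda$, the quantity
$$\lambda(u+d)^p+(1-\lambda)u^p-(u+\lambda d)^p$$
is largest at $u=0$. There it equals $(\lambda-\lambda^p)d^p\le(\rho-\rho^p)d^p$. So $q$ is $t^p$-convex, and $q\le F^{(p)}$.

We have $F^{(p)}(\rho t)\le\rho F^{(p)}(t)+t^p$, while $q(\rho t)=\rho q(t)+t^p$. Induction from $t=1$ gives equality at each $\rho^k$.

Put $\Gamma=\inf_{k\ge2}\Gamma_k$. The upper bound and the AM–GM computation above did not use concavity of $\omega$, so $\Gamma(\rho)\ge q(\rho)=1$. Hence $\Gamma(x_0)=1$ for some $0<x_0\le\rho<1/2$. Also, $\Gamma(x)/\sqrt x$ is non-decreasing. The value of $\min(1,\Gamma)$ at $x_0$ therefore exceeds the average of its values at $x_0\pm\varepsilon$ by at least $\varepsilon/(4x_0)$. For small $\varepsilon$ this exceeds $(2\varepsilon)^p$, so $\min(1,\Gamma(\|x\|))$ is not $t^p$-convex. ∎

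### Proof of Theorem E

For a list $\alpha$ of at least two positive numbers, put
$$g_\alpha(x)=\min_{J\ne\varnothing}|J|\Big(\prod_{i\in J}\alpha_i\Big)^{1/|J|}\|x\|^{1-1/|J|}.$$
For $c>0$, we check the hypotheses of Lemma 1 with $g=g_\alpha$, $h=g_{(\alpha,c)}$ and $\omega(t)=ct$.

The function $g$ is continuous, concave and symmetric, and $g(0)=0$. Since $(\min\alpha_i)F\le g\le\min\alpha_i$, we have $g(x)\ge4x(1-x)g(1/2)$. Clearly $h\le g$ and $h\le c$. For $0<v\le1/2$, choose $J$ attaining $g(v)$, and put $k=|J|$ and $\Pi=\prod_{i\in J}\alpha_i$. By AM–GM,
$$xg(v)/v+cv=kx(\Pi/v)^{1/k}+cv\ge(k+1)(c\,\Pi\,x^k)^{1/(k+1)}\ge h(x).$$
Thus (5) applies.

Fix $M>0$. We show by induction on $i$ that every $A\subseteq G_i$ satisfies, with respect to $s_1,\dots,s_i$,
$$b(A)\ge g_{(M,M,1/l_1,\dots,1/l_i)}(\mu(A)).$$
For $i=0$ both sides vanish. For the inductive step, let $x_j$ be the density of $A$ in the coset $js_i+G_{i-1}$, where $j\in\mathbb Z_{l_i}$. The generator $s_i$ contributes at least $l_i^{-1}\sum_j(x_j-x_{j+1})_+\ge R/l_i$ to $b(A)$. Apply the induction hypothesis in each coset, and then (5) with $c=1/l_i$.

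Letting $M\to\infty$ proves the theorem. ∎

## 3. Proof of Theorem B

We first record a standard fact. An initial segment $L$ of the lexicographic order on $\mathbb Z_m^n$ meets each axis-parallel line in an initial interval. A line in direction $j$ can meet both $L$ and its complement only if its first $j-1$ coordinates agree with the leading digits of $|L|$, written with $n$ digits. Hence
$$\partial_S(L)\le\sum_{j=1}^nm^{n-j}=\frac{m^n-1}{m-1},\qquad b(L)\le\frac1{m-1}.\tag{6}$$

The proof uses a variant of compression. We sort the set along one generator, but store the result in a new cyclic coordinate. This avoids choosing a starting point in each coset.

We may assume that $G$ is non-trivial and $1\notin S$.

**Step 1: sorting.** Let $\Omega$ be a torus, $X=\Omega\times G$ and $U\subseteq X$. For $s\in X$, put
$$b_s(U)=\frac{|\{z\in U:zs\notin U\}|}{|X|}=\frac12\,\mathbb E_{z\in X}\,|1_U(z)-1_U(zs)|.$$
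Let $b_\Omega$ be the sum of $b_s$ over the standard generators of $\Omega$, and $b_S$ the sum over $S$.

Choose $t\in S$ maximizing $b_t(U)$, and let $l$ be its order. Define
$$\nu(z)=\sum_{j=0}^{l-1}1_U(zt^j),\qquad U'=\{(i,z)\in\mathbb Z_l\times X:i<\nu(z)\}.$$
Then $U'\subseteq\Omega'\times G$, where $\Omega'=\mathbb Z_l\times\Omega$, and $\mu(U')=\mu(U)$. Since $\nu(zt)=\nu(z)$, we have $b_t(U')=0$.

The new generator contributes $l^{-1}\mathbb P(0<\nu<l)$. This is $1/|X|$ times the number of left cosets of the subgroup generated by $t$ that meet both $U$ and its complement. It is therefore at most $b_t(U)$.

For every $s\in X$,
$$b_s(U')=\frac1{2l}\,\mathbb E\,|\nu(z)-\nu(zs)|\le\frac1l\sum_{j=0}^{l-1}b_{t^{-j}st^j}(U),$$
because $zst^j=(zt^j)(t^{-j}st^j)$. Conjugation by $t$ fixes the generators of $\Omega$ and permutes $S\setminus\{t\}$. Summing over generators gives
$$b_S(U')\le b_S(U)-b_t(U)\le\Big(1-\frac1{|S|}\Big)b_S(U),\qquad b_{\Omega'}(U')\le b_\Omega(U)+b_t(U).$$
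In particular, $b_\Omega+b_S$ does not increase.

**Step 2: eliminating $G$.** Start with trivial $\Omega$ and $U=A$, and iterate Step 1. We obtain sets $U_n\subseteq\Omega_n\times G$ with
$$\mu(U_n)=\mu(A),\qquad b_{\Omega_n}(U_n)\le b(A),\qquad b_S(U_n)\to0.$$
Let $B_{n,g}\subseteq\Omega_n$ be the section of $U_n$ over $g\in G$. Then
$$\frac1{2|G|}\sum_{g\in G}\sum_{s\in S}|\mu(B_{n,g})-\mu(B_{n,gs})|\le b_S(U_n)\to0.$$
The section densities have average $\mu(A)$, and $S$ generates $G$. So $\mu(B_{n,g})\to\mu(A)$ uniformly in $g$. The average of $b(B_{n,g})$ over $g$ is $b_{\Omega_n}(U_n)$.

We have therefore found sets $B$ with $b(B)\le b(A)$ and density arbitrarily close to $\mu(A)$, in tori whose cyclic factors have order at most $m$.

**Step 3: equalizing the factors.** Let $B\subseteq\mathbb Z_l\times\Omega$ with $l<m$, and let $q(z)$ be the density of its fibre over $z\in\Omega$. Define $B'\subseteq\mathbb Z_m^N\times\Omega$ by taking as its fibre over $z$ the lexicographic initial segment of size $\lfloor q(z)m^N\rfloor$.

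By (6), the $N$ new generators together contribute at most
$$\frac{\mathbb P(0<q<1)}{m-1}\le\frac{\mathbb P(0<q<1)}l,$$
which is at most the contribution of the removed generator. Initial segments are nested, so for each generator $e$ of $\Omega$,
$$b_e(B')\to\tfrac12\,\mathbb E\,|q(z)-q(z+e)|\le b_e(B)\qquad(N\to\infty).$$
Also $\mu(B')\to\mu(B)$.

Replace the short factors one at a time in this way. For every $\varepsilon>0$ we obtain a set $B$ in some $\mathbb Z_m^n$ with $|\mu(B)-\mu(A)|<\varepsilon$ and $b(B)<b(A)+\varepsilon$. Hence $\Phi_m(\mu(A))\le m\,b(A)$. ∎

## 4. Proof of Theorem C

From now on, $\kappa=m/(m-1)$.

**Bounds and continuity.** If the $m$ slices of $B\subseteq\mathbb Z_m^n$ in one direction are $B_i$, with densities $x_i$, then $m\,b(B)\ge\langle m\,b(B_i)\rangle+R$. As in [L2], induction on $n$ gives
$$m\,b(B)\ge f(\mu(B))\qquad(f\in\mathcal F_m).\tag{7}$$
Since $F_m$ is continuous, $\Phi_m\ge F_m$. By (5) we have $F\in\mathcal F_m$, so $F_m\ge F$.

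Taking complements shows that $\Phi_m$ is symmetric. From $b(B\times C)=\mu(C)b(B)+\mu(B)b(C)$ we get
$$\Phi_m(xy)\le y\Phi_m(x)+x\Phi_m(y),\qquad\text{and hence}\qquad\Phi_m(t^k)\le kt^{k-1}\Phi_m(t).\tag{8}$$
By (6), $\Phi_m\le\kappa$, so (8) gives $\Phi_m\le\kappa F$. An interval in $\mathbb Z_m$ shows that $\Phi_m(a/m)\le1$, so (8) also gives $\Phi_m=F$ on $E_m$.

For $y<x$, we combine (8) with $\Phi_m(t)\le2F(t)\le4\sqrt{1-t}$ to get
$$\Phi_m(y)\le\Phi_m(x)+x\Phi_m(y/x)\le\Phi_m(x)+4\sqrt{x-y}.$$
By symmetry, $|\Phi_m(x)-\Phi_m(y)|\le4\sqrt{|x-y|}$.

**Strictness outside $E_m$.** For a tuple in $[0,1]^m$, put
$$\delta=\langle F(x_i)\rangle+R-F(x)\ge0.$$

*(a) Short secants.* The slope of $F$ drops by $(1+1/k)^k/k\le2$ at $\beta_k$ and at $1-\beta_k$, for $k\ge1$. Elsewhere in $(0,1)$ it is continuous. So each point of $(0,1)$ has a neighbourhood in which the slopes differ by at most $3$. A secant $\ell$ of $F$ over an interval $[u,v]$ in such a neighbourhood satisfies
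$$F-\ell\le\tfrac34(v-u)\quad\text{on }[u,v].\tag{9}$$
In particular, $\delta\ge R/4$ for tuples in that neighbourhood.

*(b) If $R>0$ and $\delta=0$, then $x\in E_m$.* Let $u=\min x_i$ and $v=\max x_i$. Use the notation of the proof of Lemma 1, with $g=h=F$ and $\omega(t)=t$.

The equality $\delta=0$ forces $F(x)=\ell(x)+R$ and $F(x_i)=\ell(x_i)$ for all $i$. Concavity then gives $F>\ell$ on $(u,v)$, so every $x_i$ equals $u$ or $v$.

Suppose that $0<u<v<1$. Then $c_0<c_*<c_1$. The concave function $\Lambda$ attains its minimum $F(x)$ at the interior point $c_*$, so it is constant. Since $F(x)\le\sigma x+c_1$, this gives $W(c)\le c_1-c$. As $c\uparrow c_1$, the intervals $\{\gamma\ge c\}$ therefore shrink to a point of $(0,1)$. Now (9) gives $c_1-c\le\frac34W(c)$ for $c$ near $c_1$, a contradiction.

By symmetry we may thus assume that $u=0$. Then $x=(a/m)v$ for an integer $0<a<m$, and $F(x)=xF(v)/v+v$. There are three cases.

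- If $v=1$, then $x=a/m$ and $F(x)=1$. So $x\in E_m$.
- If $1/2<v<1$, then $F(v)\ge T(v)>4v(1-v)$. So (4) is strict, which is impossible.
- If $v\le1/2$, write $F(v)=kv^{1-1/k}$. Then
$$F(x)=kxv^{-1/k}+v\ge(k+1)x^{k/(k+1)}\ge F(x).$$
Equality in AM–GM gives $v^{1/k}=x/v=a/m$. Thus $x=(a/m)^{k+1}$, and the index $k+1$ attains $F(x)$. So $x\in E_m$.

*(c) Perturbation.* Let $x_0\notin E_m$. There is $0<\varepsilon<\|x_0\|$ such that $\delta\ge\varepsilon R$ for every tuple with $|x-x_0|\le\varepsilon$. Otherwise, compactness gives a convergent sequence of non-constant tuples with $x\to x_0$ and $\delta/R\to0$. Its limit is constant by (b), which contradicts (a).

The function $t\mapsto\varepsilon(\varepsilon-|t-x_0|)_+$ is non-negative and $\varepsilon$-Lipschitz, and vanishes when $|t-x_0|\ge\varepsilon$. Adding it to $F$ therefore gives a member of $\mathcal F_m$. Hence
$$\Phi_m(x_0)\ge F_m(x_0)\ge F(x_0)+\varepsilon^2.\qquad∎$$

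## 5. Proof of Theorem D

Let $m\ge104$ and $\theta=13/m\le1/8$. We construct explicit members of $\mathcal F_m$.

Define functions on $\mathbb R$ by
$$f_0=F,\qquad f_{n+1}(x)=F(x)+\frac1m\,\eta_n(mx),$$
where, for $j\in\mathbb Z$ and $y\in[0,1]$,
$$\eta_n(j+y)=\begin{cases}f_n(y)&\text{if }j\in D,\\ F(y)&\text{if }\operatorname{dist}(j,D)=1,\\ 0&\text{otherwise.}\end{cases}$$
The set $D$ is invariant under $j\mapsto m-1-j$. By induction, each $f_n$ is continuous and symmetric about $1/2$, and
$$F\le f_n\le f_{n+1}\le\kappa,\qquad f_n=F\ \text{ outside }[\tfrac14+\theta,\tfrac34-\theta].$$

For $t\ge0$, put $K(t)=\min_{k\ge2}kt^{1-1/k}$. This function is increasing, concave and subadditive. It equals $F$ on $[0,1/4]$, and equals $2\sqrt t$ for $t\ge1/4$.

**Lemma 3.** For all real $y,z$, we have $|f_n(\|y\|)-f_n(\|z\|)|\le K(|y-z|)$.

*Proof.* We may assume that $0\le z\le y\le1/2$. For $n=0$, use $F=\min(1,K)$ on $[0,1/2]$.

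Assume the claim for $n$. The function $\eta_n$ is non-negative, vanishes at the integers, and has modulus of continuity $K$ between consecutive integers. So it has modulus $K$ on all of $\mathbb R$.

If $z\ge1/4$, it follows that
$$|f_{n+1}(y)-f_{n+1}(z)|\le K(m(y-z))/m\le K(y-z).$$
If $y\le1/4+\theta$, then $f_{n+1}=F$ at both points. In the remaining case, $z<1/4$ and $K(y)\ge\sqrt{1+4\theta}\ge\kappa$. Therefore
$$0\le f_{n+1}(y)-f_{n+1}(z)\le K(y)-K(z)\le K(y-z).\qquad∎$$

**Lemma 4.** If $0<u\le1/50$, $t\ge m/5$ and $z_1,\dots,z_t\ge u$, then
$$\sum_iK(z_i)\ge K\Big(\sum_iz_i\Big)+mu.$$

*Proof.* By concavity, $\sum K(z_i)-K(\sum z_i)$ is non-decreasing in each variable. It is therefore at least $tu(\psi(u)-\psi(tu))$, where $\psi(s)=K(s)/s$ is decreasing.

On $(\beta_k,\beta_{k-1})$, for $k\ge2$,
$$-s\psi'(s)=s^{-1/k}\ge\Big(1+\frac1{k-1}\Big)^{k-1}\ge2.$$
Since $t\ge12.5$ and $12.5u\le1/4$, we get
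$$\psi(u)-\psi(tu)\ge\psi(u)-\psi(12.5u)\ge2\ln12.5>5.$$
Finally, $5tu\ge mu$. ∎

We also need to handle tuples that leave $[0,1]$. For a non-constant real tuple with mean $x\in(0,1)$, put
$$u=\max(0,\min x_i),\qquad v=\min(1,\max x_i).\tag{10}$$
Then $u<x<v$ and $v-u\le R$. Let $g$ be $F$ or $T$, and let $\ell$ be its secant over $[u,v]$. If $x_i\in[0,1]$, then $\ell(x_i)\le g(x_i)$. If $x_i<0$, then $u=0$, so $\ell(x_i)\le0$. The case $x_i>1$ is symmetric. Hence
$$\ell(x)\le\big\langle(g\,1_{[0,1]})(x_i)\big\rangle.\tag{11}$$
Combining (11) for $g=F$ with Lemma 1, and translating by an integer, gives the following. The cases where the tuple is constant or its mean is an integer are immediate.

**Lemma 5.** Suppose that a real tuple has mean $x\in[j,j+1]$, where $j\in\mathbb Z$. If $\phi\ge0$ on $\mathbb R$ and $\phi\ge F$ on $[j,j+1]$, then $F(x)\le\langle\phi(x_i)\rangle+R$. ∎

**Proposition 6.** Each $f_n$ satisfies (2) for all real $m$-tuples.

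*Proof.* The case $n=0$ follows from Lemma 5. Assume the result for $f_n$.

*Step 1: $\eta_n$ satisfies (2) on $\mathbb R$.* Let the mean $x$ lie in $[j,j+1]$. We may assume that $\eta_n(x)>0$ and $R<\kappa$. If $\eta_n(x)=F(x)$, apply Lemma 5.

Otherwise $j\in D$ and $x-j\in[1/4,3/4]$. All $x_i$ then lie in $[j-1,j+2]$. On this interval $\eta_n\ge f_n(\cdot-j)$, with equality at $x$, so the induction hypothesis applies.

*Step 2: reductions for $f=f_{n+1}$.* By Lemma 5, we may assume that $x\in[\frac14+\theta,\frac34-\theta]$. We may also assume that $R<\kappa$. If all $x_i$ lie in $[1/4,3/4]$, where $F=1$, then (2) follows from Step 1 by scaling. Suppose that they do not.

Define $u,v$ by (10), and put $w=1-v$ and $d=v-u=1-u-w$. Since $F\le f\le\kappa$ and $d\le R$, we are done unless
$$\langle F(x_i)\rangle+d<\kappa.\tag{12}$$
Assume (12), and let $\ell$ be the secant of $T$ over $[u,v]$. By (11),
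$$\Delta:=\ell(x)+d-1<\frac1{m-1}.$$

*Step 3: $u+w<1/50$.* Suppose first that $u<1/4$ and $v\le3/4$. Then $0<1-T(u)\le4(x-u-\theta)$, so
$$1-\ell(x)\le\frac{4(x-u-\theta)(v-x)}d\le\frac{(d-\theta)^2}d\le d-\theta.$$
This gives $\Delta\ge\theta$, a contradiction. The mirror case is excluded in the same way. Thus $u,w<1/4$.

Now $T(u)=4u$ and $T(v)=4w$. Expanding gives
$$d\Delta=u(3-4x)+w(4x-1)+(u+w)^2-8uw.$$
The coefficients $3-4x$ and $4x-1$ are at least $4\theta$ and have sum $2$. So the first two terms total at least $4\theta(u+w)+(2-8\theta)\min(u,w)$. The last two total at least $-4uw\ge-\min(u,w)$. Since $\theta\le1/8$ and $d\le1$, we get $\Delta\ge4\theta(u+w)$. Hence
$$u+w<\frac m{52(m-1)}<\frac1{50}.$$

*Step 4: the points near $0$ and $1$.* By Step 3 and $R<\kappa$, all $x_i$ lie in $(-1/4,5/4)$. Let $I_0=\{i:x_i<1/4\}$ and $I_1=\{i:x_i>3/4\}$, and let $I_*$ contain the remaining indices. Put
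$$\sigma_0=\sum_{i\in I_0}|x_i|,\qquad\sigma_1=\sum_{i\in I_1}|1-x_i|.$$
We claim that
$$\sum_{i\in I_0}f(x_i)\ge K(\sigma_0)+mu,\qquad\sum_{i\in I_1}f(x_i)\ge K(\sigma_1)+mw.\tag{13}$$
By symmetry it suffices to prove the first inequality. For $i\in I_0$ we have $f(x_i)=K(|x_i|)$, so the case $u=0$ is subadditivity.

If $u>0$, then all $x_i\ge u$. For $i\notin I_0$ we have $1-x_i\le F(x_i)$. Using (12),
$$\frac m4\le\sum_i(1-x_i)\le|I_0|+\sum_iF(x_i)<|I_0|+\kappa+\frac m{50}.$$
Thus $|I_0|\ge m/5$, and Lemma 4 proves the claim.

*Step 5: conclusion.* By (13),
$$m\big(\langle f(x_i)\rangle+d-1\big)\ge\sum_{i\in I_*}f(x_i)+K(\sigma_0+\sigma_1).\tag{14}$$
Also $m(f(x)-1)=\eta_n(mx)\le f_n(\|mx\|)$. So it suffices to show that the right side of (14) is at least $f_n(\|mx\|)$.

If $|I_*|\ge2$, that side is at least $2\ge\kappa$. Otherwise, let $z$ be the unique $x_i$ with $i\in I_*$, or let $z=0$ if $I_*$ is empty. The number $mx=\sum x_i$ is within $\sigma_0+\sigma_1$ of $z+|I_1|$. Lemma 3 gives
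$$f_n(\|mx\|)\le f_n(z)+K(\sigma_0+\sigma_1).$$
Since $f_n\le f$ and $f_n(0)=0$, the induction is complete. ∎

### Completion of the proof

By Proposition 6, the restriction of $f_r$ to $[0,1]$ belongs to $\mathcal F_m$. For $x$ as in Theorem D, the recursion gives
$$f_r(x)=\sum_{i=0}^{r-1}m^{-i}+m^{-r}F(y).$$
This proves the lower bound. The middle inequality is part of Theorem C.

For the upper bound, take $B\subseteq\mathbb Z_m^n$ and $0\le j<m$, and consider
$$B'=\big(\{0,\dots,j-1\}\times\mathbb Z_m^n\big)\cup\big(\{j\}\times B\big).$$
It satisfies $\mu(B')=(j+\mu(B))/m$ and $m\,b(B')\le1+b(B)$. Hence
$$\Phi_m\Big(\frac{j+y}m\Big)\le1+\frac{\Phi_m(y)}m.$$
Iterating this inequality $r$ times gives the upper bound.

Assertion 1 follows from Theorem C. Assertion 2 follows by taking $y=0$, letting $r\to\infty$, and using continuity. For assertion 3, apply (7) with $f=f_n$. It gives
$$\partial_S(A)\ge m^{n-1}\sum_{i=0}^{n-1}m^{-i}=\frac{m^n-1}{m-1},$$
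and by (6) the lexicographic initial segment attains this value. ∎
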